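\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Optimal large $N$ limits for marginal $\phi^4$ theory to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We prove that the one-loop algebra of a multiscalar $\phi^4$ theory determines its optimal large $N$ scaling to all loop orders, for any symmetry group under which the fields transform irreducibly. The optimal scaling always exists, is essentially unique, and amounts to keeping one operator norm of the coupling tensor finite. Irreducibility cannot be dropped. The same norm decides when bubble or melonic diagrams dominate. We obtain the scalings and limits of the $O(N_1)\times\dots\times O(N_r)$ model for all ranks and all relative sizes. The limits recently found at one loop for the $O(N)^2\times O(M)$ and adjoint $SU(N)\times O(M)$ models exist at every order. They are melonic for $1\ll M\ll N^2$, contain the planar limit for $M\sim N^2$, and are one-loop exact for $M\gg N^2$. We also prove a conjecture of Carrozza, Ferrari, Tanasa and Valette on traceless Hermitian matrices, and construct melonic limits for symmetric traceless tensors of every rank above four.}

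\begin{document}

\maketitle

\section{Introduction}\label{sec_intro}

The aim of this paper is to show that a one-loop calculation is enough to find the optimal large $N$ limit of a multiscalar $\phi^4$ theory in 4d, and to determine which diagrams survive in that limit.

A large $N$ limit requires each coupling to be divided by a suitable function of the group size-parameters. The scaling is called optimal when no coupling can be made larger without producing a divergence \cite{FRV}. The familiar examples are vector models, matrix models and tensor models, which are dominated by bubble, planar and melonic diagrams respectively \cite{Moshe,tHooft,BGRR}.

Proofs that a scaling works to all orders have relied on counting index loops in a given class of models. This was done for the $O(N)^3$ model in \cite{CT}, for a rank four model in \cite{BDR}, and for matrix-tensor models in \cite{Ferrari,FRV,BCTV}. Jepsen and Oz found the optimal scalings of quartic $O(N)^r$ models, and noted that there is no general algorithm \cite{JO}. The counting is much harder when tracelessness or permutation symmetry is imposed, since different index contractions then cancel. The melonic limit of irreducible rank three tensors, conjectured in \cite{KT}, was established by long combinatorial arguments in \cite{BCGK,Carrozza}, and a sextic rank five model was treated in \cite{CH}. For $M$ traceless Hermitian $N\times N$ matrices with a tetrahedral interaction, the bound proved in \cite{CFTV} controls the diagrams for $M\lesssim N$. The sharp bound, which reaches $M\sim N^2$, was left there as a conjecture.

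A different approach starts from the commutative algebra defined by the one-loop beta functions \cite{FS1,FS2}. Flodgren \cite{Flodgren} reduced the finiteness of this algebra to a linear programming (LP) problem, and found four limits of the $O(N)^2\times O(M)$ model and five of the adjoint $SU(N)\times O(M)$ model. Whether the new limits exist beyond one loop, and which diagrams dominate them, were left open. Flodgren and Toriumi \cite{FT} have since studied the whole polyhedron of allowed scalings for quartic and sextic $O(N)^3$ models, again at leading loop order.

In this work we show that all loop orders are controlled by a single quantity $\|\lambda\|$. It is the largest operator norm of the matrices obtained by dividing the indices of the coupling tensor $\lambda_{ABCD}$ into rows and columns. For fields in an irreducible representation we prove
\begin{equation}\label{eq_main}
\|\beta^{(L)}(\lambda)\|\leq B_L\|\lambda\|^{L+1},
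\qquad\qquad
\|E^k\|\leq\frac{1+\sqrt5}{2}\,\max_{m,n}\sum_j|C^{mn}_j| .
\end{equation}
Here $\beta^{(L)}$ is the $L$-loop beta function, $B_L$ depends only on $L$, and $C^{mn}_j$ are the one-loop structure constants in an arbitrary basis $E^k$ of couplings. Thus the algebra bounds the norm, and the norm bounds every loop order. Neither inequality involves the group or the number of fields.

Three known ideas enter the proofs. Bounding an index sum by writing it as a product of operators along an oriented graph is the strategy of Mingo and Speicher \cite{MS} for graphs of matrices. The orientation we use is the $st$-numbering of \cite{LEC}. The trace identity behind the second inequality is the one used to bound fixed points in \cite{RS}. To our knowledge they have not previously been combined to determine large $N$ scalings. All our statements hold order by order in perturbation theory.

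In section \ref{sec_method} we derive (\ref{eq_main}), deduce the main result (theorem \ref{th_main}) and find the dominant diagrams (theorem \ref{th_dom}). The bifundamental model serves as a running example. In section \ref{sec_models} we treat multifundamental tensors, adjoint multiplets and irreducible $O(N)$ tensors. Appendix \ref{AppA} contains an estimate on the bases of these models. Appendix \ref{AppB} gives a reducible model whose one-loop optimal scaling fails at two loops.

\section{Method}\label{sec_method}

\subsection{Algebra and norm basics}\label{sec_basics}

Consider $\cN$ real massless scalars with potential $\frac1{4!}\lambda_{ABCD}\phi_A\phi_B\phi_C\phi_D$, transforming in an orthogonal representation $V=\mathbb R^{\cN}$ of a group $G$. We call $V$ \emph{irreducible} if the only matrices that commute with $G$ are multiples of the identity. The real, totally symmetric, $G$-invariant tensors $\lambda$ form a space $\mathcal A$ of dimension $K$. The one-loop beta function is $\beta^{(1)}=\lambda\diamond\lambda/(4\pi)^2$, where
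\begin{equation}\label{eq_prod}
(\lambda\diamond\lambda)_{ABCD}=\lambda_{ABEF}\lambda_{EFCD}+\lambda_{ACEF}\lambda_{EFBD}+\lambda_{ADEF}\lambda_{EFBC}.
\end{equation}
Polarisation turns this into a commutative product on $\mathcal A$ \cite{FS1}. In a basis $E^k$ we write $\lambda=\Lambda_kE^k$ and $E^m\diamond E^n=C^{mn}_kE^k$.

A \emph{diagram} $\Gamma$ is a connected four-valent graph, possibly with external legs, with a four-index tensor $T_v$ at each vertex $v$. These tensors need not be real or symmetric. We also write $\Gamma$ for the tensor obtained by contracting indices along the edges. A \emph{line} is an edge or a leg. A diagram is \emph{tadpole-free} if it has no self-loop and, for every vertex $v$, each component of $\Gamma-v$ carries an external leg.

We use the following standard facts about minimal subtraction \cite{Kleinert}.
\begin{itemize}
\item At each order, the anomalous dimension matrix $\gamma$ is a finite linear combination of tadpole-free one-particle irreducible (1PI) two-leg diagrams. Diagrams with tadpoles are scaleless and drop out.
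\item $\beta^{(L)}$ consists of the $L$-loop part of $\gamma$ acting on each index of $\lambda$, plus a finite linear combination of tadpole-free 1PI four-leg diagrams with $L+1$ vertices. The latter have no cut vertex, because the counterterm of a diagram with a cut vertex factorises and has no simple pole.
\end{itemize}
Every vertex carries $\lambda$. The coefficients come from momentum integrals and do not depend on $G$ or $V$.

A \emph{split} $I|J$ of the indices of a tensor $T$ into two non-empty sets turns $T$ into a matrix. Let $\|T\|_{I|J}=\|T\|_{J|I}$ be its largest singular value, and let $\|T\|$ be the maximum over all splits. For four indices,
\begin{equation}\label{eq_norm}
\|T\|=\max\big(\|T\|_1,\|T\|_2\big),
\end{equation}
where $\|T\|_1$ is the maximum over the four splits of the form $A|BCD$, and $\|T\|_2$ is the maximum over the three \emph{channels} of the form $AB|CD$. None of these norms increases when $T$ is restricted to a subspace of $V$.

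For a product of Kronecker deltas the norms can be read off. A delta that crosses the split is an identity matrix, and one that does not is a vector whose squared length is the range of its index. All non-zero singular values are therefore equal, and
\begin{equation}\label{eq_rule}
\Big\|\prod\delta\Big\|_{I|J}=\prod_{\delta\text{ not crossing }I|J}\sqrt{\text{range of }\delta}\,.
\end{equation}

\subsubsection{Example: bifundamental model}

For $O(N)\times O(M)$ the fields are $\phi_{ab}$ and $\cN=MN$. The double-trace element $e^1$ is the sum of the three products of deltas in which the $a$ and $b$ indices are paired in the same way. The single-trace element $e^2$ is the sum of the six in which they are paired differently. One finds
\begin{equation}\label{eq_bif}
\begin{aligned}
\|e^1\|_2&=MN+2, &\qquad \|e^1\|_1^2&=3(MN+2),\\
\|e^2\|_2&=2(M+N+1), & \|e^2\|_1^2&=6(MN+M+N+3).
\end{aligned}
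\end{equation}
In the first column, (\ref{eq_rule}) and the triangle inequality give upper bounds that are attained on $\delta_{AB}$. The second column is $e_{ABCD}e_{ABCD}/\cN$.

\subsection{Bounding all loop orders}\label{sec_bound}

Divide the legs of a diagram into non-empty sets of incoming and outgoing legs. Given an order of the vertices, orient every edge from its earlier to its later end. We call it a \emph{flow order} if every vertex has at least one incoming and one outgoing line. This defines a split $I_v|J_v$ at each vertex.

We need the $st$-numbering theorem \cite{LEC,ET}: if $st$ is an edge of a 2-connected graph, the vertices can be ordered with $s$ first and $t$ last so that every other vertex has both an earlier and a later neighbour.

\begin{lemma}\label{lem_flow}
A tadpole-free diagram has a flow order for every split $I|J$ of its legs. For any flow order,
\begin{equation}\label{eq_flow}
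\|\Gamma\|_{I|J}\leq\prod_v\|T_v\|_{I_v|J_v}.
\end{equation}
In particular $\|\Gamma\|\leq\prod_v\|T_v\|$.
\end{lemma}

\begin{proof}
Attach the legs in $I$ to a new vertex $s$ and those in $J$ to a new vertex $t$, and add the edge $st$. Deleting $s$ or $t$ leaves a connected graph, because $\Gamma$ is connected and both sets of legs are non-empty. After deleting a vertex $v$ of $\Gamma$, each component of $\Gamma-v$ is still attached to $s$ or $t$, and these are adjacent. The graph is thus 2-connected, and an $st$-numbering gives a flow order.

Now contract the vertices one at a time in a flow order. At the step $v$, the matrix $T_v$ maps the lines $I_v$ to the lines $J_v$, while the identity acts on all other open lines. Hence $\Gamma$ is a product of matrices $T_v\otimes 1$ and permutations of tensor factors. The operator norm is submultiplicative, which gives (\ref{eq_flow}).
\end{proof}

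Summing over the diagrams in $\beta^{(L)}$ gives the first inequality in (\ref{eq_main}), with $B_L$ the sum of the absolute values of their coefficients. The same argument bounds $\gamma$. No symmetry has been used so far.

For irreducible $V$, tadpoles and vacuum diagrams can be included. For a non-empty set $W$ of vertices, let $\partial W$ be the number of lines leaving it. In a diagram with legs this number is even and positive. A four-leg diagram is a \emph{skeleton} if $\partial W\geq4$ for all $W$. A two-leg diagram is \emph{primitive} if $\partial W\geq4$ for all proper subsets $W$.

Skeletons, and primitive diagrams with more than one vertex, are tadpole-free. Indeed, a self-loop at $v$ would give $\partial\{v\}=2$. A component $W$ of $\Gamma-v$ without legs would use all four lines of $v$, giving $\partial(W\cup\{v\})=0$.

\begin{lemma}\label{lem_tad}
Let $V$ be irreducible and let all $T_v$ be invariant. Then every diagram with two or four legs obeys $\|\Gamma\|\leq\prod_v\|T_v\|$, and every vacuum diagram obeys $|\Gamma|\leq\cN\prod_v\|T_v\|$.
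\end{lemma}

\begin{proof}
A minimal set $W$ with $\partial W=2$ forms a primitive diagram. It commutes with $G$, so it equals $z\,\delta_{AB}$ for a number $z$. If $W$ has several vertices, lemma \ref{lem_flow} gives $|z|\leq\prod_{v\in W}\|T_v\|$. Otherwise $W$ is one vertex with a self-loop, say $T_{ABCD}\delta_{CD}=z\,\delta_{AB}$, and then
\begin{equation}\label{eq_selfloop}
|z|\leq\|T\|_2 .
\end{equation}
Replace $W$ by a line and repeat. This writes $\Gamma$ as a product of numbers $z$ times a bare line or a skeleton, and lemma \ref{lem_flow} applies to the skeleton. A vacuum diagram is the trace of the two-leg diagram obtained by cutting one edge. That diagram is connected because a four-valent graph has no bridge.
\end{proof}

\subsection{Identifying optimal scalings}\label{sec_opt}

The next step is the converse statement that the one-loop algebra bounds the norm. For a basis $E^k$ of $\mathcal A$, put $\cC=\max_{m,n}\sum_j|C^{mn}_j|$.

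\begin{lemma}\label{lem_conv}
Every real symmetric $\lambda$ obeys
\begin{equation}\label{eq_two}
\|\lambda\|_2^2\leq\|\lambda\diamond\lambda\|_2+2\|\lambda\|_1^2 .
\end{equation}
If $V$ is irreducible, then $\|E^k\|_1\leq\cC/\sqrt2$ and $\|E^k\|_2\leq\frac12(1+\sqrt5)\,\cC$ for all $k$.
\end{lemma}

\begin{proof}
Let $g_{AB}=\lambda_{ACDE}\lambda_{BCDE}$, whose largest eigenvalue is $\|\lambda\|_1^2$. View $\lambda$ as a symmetric operator on $V\otimes V$. It annihilates antisymmetric matrices, so there is a real symmetric eigenvector $X$, with $\Tr X^2=1$ and eigenvalue $\pm\|\lambda\|_2$. By (\ref{eq_prod}),
\begin{equation}
X_{AB}(\lambda\diamond\lambda)_{ABCD}X_{CD}=\|\lambda\|_2^2+2\Tr\big[\lambda^2(X\otimes X)\big].
\end{equation}
Both $\lambda^2$ and $(X\otimes1+1\otimes X)^2$ are positive semidefinite, so the trace of their product is non-negative. This means
\begin{equation}
2\Tr\big[\lambda^2(X\otimes X)\big]\geq-2\Tr(gX^2)\geq-2\|\lambda\|_1^2,
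\end{equation}
and (\ref{eq_two}) follows.

For irreducible $V$ we have $g_{AB}=\|\lambda\|_1^2\,\delta_{AB}$ and $\lambda_{ABCC}=\tau(\lambda)\,\delta_{AB}$, where $\tau$ is linear. Contracting (\ref{eq_prod}) with $\delta_{AB}\delta_{CD}/\cN$ gives the trace identity (cf.\ \cite{RS})
\begin{equation}\label{eq_trace}
\tau(\lambda\diamond\lambda)=\tau(\lambda)^2+2\|\lambda\|_1^2 .
\end{equation}
Let $\tau_*=\max_k|\tau(E^k)|$. Setting $\lambda=E^k$ and expanding the left side in the basis gives
\begin{equation}
\tau(E^k)^2+2\|E^k\|_1^2\leq\cC\,\tau_* .
\end{equation}
Choosing the $k$ that attains $\tau_*$ shows that $\tau_*\leq\cC$. Hence $2\|E^k\|_1^2\leq\cC^2$ for every $k$. Finally, let $\nu=\max_k\|E^k\|_2$. Then (\ref{eq_two}) gives $\nu^2\leq\cC\nu+\cC^2$, which is the last claim.
\end{proof}

This proves the second inequality in (\ref{eq_main}). To apply it, consider any family of models $(G,V)$ with the same number $K$ of couplings. The family may depend on any number of group size-parameters. From now on, ``bounded'' means bounded uniformly over the family. A \emph{scaling} is a choice of basis $E^k$ for each model, for example $E^k=e^k/w_k$ with fixed tensor structures $e^k$ and weights $w_k$. A scaling $E$ \emph{contains} a scaling $\tilde E$ if $\tilde E^k=R^k_jE^j$ with $R$ bounded, so that finite couplings $\tilde\Lambda_k$ correspond to finite couplings $\Lambda_k$. We distinguish three properties.
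\begin{itemize}
\item \textbf{Finite at $L$ loops:} the coefficients of the polynomials $\beta^{(L)}_k(\Lambda)$ are bounded. For $L=1$ this says that the structure constants are bounded.
\item \textbf{Optimal:} the scaling is finite at one loop and contains every scaling that is finite at one loop.
\item \textbf{Balanced:} the norms $\|E^k\|$ are bounded, and $|\Lambda_k|\leq\kappa\|\lambda\|$ for all $\lambda\in\mathcal A$ with $\kappa$ bounded.
\end{itemize}
Note that optimality refers to the one-loop algebra alone.

\begin{theorem}\label{th_main}
Every family of models with irreducible fields has an optimal scaling. It is unique up to bounded changes of basis with bounded inverse. A scaling is optimal if and only if it is balanced, and it is then finite at every loop order.
\end{theorem}

\begin{proof}
Balanced scalings exist by Auerbach's argument. Choose $E^1,\dots,E^K$ in the unit ball of $\|\cdot\|$ so that the absolute value of their determinant is maximal. Cramer's rule then gives $|\Lambda_k|\leq\|\lambda\|$.

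In a balanced scaling, lemma \ref{lem_flow} gives
\begin{equation}
|\beta_k^{(L)}(\Lambda)|\leq\kappa B_L\Big(\sum_j|\Lambda_j|\,\|E^j\|\Big)^{L+1}.
\end{equation}
Polynomials of fixed degree in $K$ variables that are bounded on the unit cube have bounded coefficients. A balanced scaling is therefore finite at every order.

If $\tilde E$ is finite at one loop, then $\|\tilde E^k\|$ is bounded by lemma \ref{lem_conv}. Its components in a balanced basis are then bounded, so every balanced scaling is optimal. Two optimal scalings contain each other, which gives uniqueness. Being balanced is preserved by such changes of basis, so every optimal scaling is balanced.
\end{proof}

The LP problem of \cite{Flodgren} optimises only over the weights $w_k$ of a given basis $e^k$. By lemma \ref{lem_conv}, every feasible choice has $w_k\geq\text{const}\times\|e^k\|$. If $e^k/\|e^k\|$ is balanced, all these bounds are attained together, and the LP optimum is
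\begin{equation}\label{eq_opt}
\lambda_k=\frac{\Lambda_k}{\|e^k\|}
\end{equation}
up to bounded factors. The two notions of optimality then agree. Appendix \ref{AppA} shows that this is the case for the multifundamental and adjoint models.

For reducible $V$, balanced scalings still exist and are still finite at all orders. They contain every one-loop finite scaling in which the two-loop anomalous dimension $g/(12(4\pi)^4)$ is bounded. Indeed, that condition bounds $\|E^k\|_1$, and (\ref{eq_two}) then bounds $\|E^k\|_2$ as before. Appendix \ref{AppB} shows that the extra condition is needed.

\subsubsection{Example: bifundamental model}

The algebra of this model has $e^2\diamond e^2=12e^1+2(4+M+N)e^2$ \cite{Flodgren}. We have $\tau(e^k)=\|e^k\|_2$, and one checks that (\ref{eq_bif}) satisfies (\ref{eq_trace}). The optimal scaling (\ref{eq_opt}) is
\begin{equation}
\lambda_1=\frac{\Lambda_1}{MN},\qquad\lambda_2=\frac{\Lambda_2}{\max(M,N)}.
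\end{equation}
The two scalings found in \cite{Flodgren} are the two branches of the maximum.

\subsection{Limits and dominant diagrams}\label{sec_dom}

The two norms in (\ref{eq_norm}) often have different orders of magnitude, and this decides which diagrams survive. Let $V$ be irreducible and fix $\epsilon\leq1$. We consider invariant tensors with $\|T\|\leq1$ of two types.
\begin{itemize}
\item \textbf{Bubble type:} $\|T\|_1\leq\epsilon$.
\item \textbf{Melon type:} $\|T\|_2\leq\epsilon$.
\end{itemize}
A \emph{sunset} is the two-leg diagram with two vertices joined by three edges. In a given channel, a \emph{rung} is a pair of melon vertices joined by two edges, each with one further incoming and one further outgoing line. A \emph{chain} is a product of bubble vertices and rungs, viewed as operators on $V\otimes V$.

\begin{theorem}\label{th_dom}
Suppose that every vertex has been assigned one of the two types.
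\begin{enumerate}
\item[(a)] A skeleton with at least two vertices has $\|\Gamma\|_1\leq\epsilon$.
\item[(b)] In each channel, a skeleton has norm at most $\epsilon$ unless it is a chain in that channel.
\item[(c)] A primitive diagram has norm at most $\epsilon$ unless it is a sunset with two melon vertices or a self-loop on a bubble vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{eq_flow}) we gain a factor $\epsilon$ whenever some flow order has a bubble vertex with one or three incoming lines, or a melon vertex with two. We prove (a) and (b) by induction on the number of vertices. For one vertex there is nothing to show. A larger skeleton has no triple edge and no vertex with three legs, since either would give a set with $\partial W=2$. There are two cases.

\emph{No double edge.} Choose the direction of the split so that at most two legs are outgoing, and take a flow order. Let $v$ be the first vertex that has at least two incoming lines, at least one of which is an edge. It exists because the last vertex has this property. Let $u$ be the latest neighbour of $v$ that precedes it. By the choice of $v$, the vertex $u$ has either one incoming line or only incoming legs. In both cases it has at most two incoming lines.

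Move $v$ to the position just before $u$. This reverses the edge $uv$ and no other. Now $v$ has at least one incoming line and $u$ has at most three, so we have a second flow order. The vertex $v$ has two incoming lines in one of these orders and an odd number in the other. Whichever type it has, one of the orders gives a factor $\epsilon$.

\emph{A double edge $uv$.} Contract the pair to a single vertex $w$. Its tensor is invariant, and $\|T_w\|\leq1$ by lemma \ref{lem_flow}. By irreducibility, all four splits of the form $A|BCD$ have the same norm, namely the Hilbert--Schmidt norm divided by $\sqrt\cN$. We may therefore put the single incoming leg on either vertex, and obtain
\begin{equation}
\|T_w\|_1\leq\min\big(\|T_u\|_1\|T_v\|_2,\ \|T_v\|_1\|T_u\|_2\big)\leq\epsilon
\end{equation}
for every combination of types. We assign $w$ the bubble type. The contracted diagram is a smaller skeleton, so (a) follows by induction, or directly if $w$ is its only vertex.

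For (b), induction gives the bound unless the contracted diagram is a chain. In that case $w$ is one of its factors, because rungs contain only melon vertices. If both incoming lines of $w$ end on the same vertex, then $T_w$ is the product of $T_u$ and $T_v$ in this channel. Its norm is at most $\epsilon$ unless both have bubble type. Otherwise its norm in this channel is at most $\|T_u\|_1\|T_v\|_1$, which is at most $\epsilon$ unless the pair is a rung. This proves (b).

For (c), the case of one vertex is (\ref{eq_selfloop}). In a larger primitive diagram, remove a vertex $v$ that carries a leg. What remains is a four-leg skeleton $\Gamma'$, and $\|\Gamma\|\leq\|T_v\|_1\|\Gamma'\|_1$. By (a), this is at most $\epsilon$ unless $\Gamma'$ is a single vertex and both vertices have melon type.
\end{proof}

By the reduction in lemma \ref{lem_tad}, the only two- and four-leg diagrams that can survive as $\epsilon\to0$ are lines, single vertices and chains, dressed by repeated insertion of the two diagrams in (c). This fixes the form of the beta functions.

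\begin{corollary}\label{cor_beta}
Suppose that every element of an optimal basis has one of the two types, up to a bounded factor. At each loop order the following hold up to $O(\epsilon)$.
\begin{enumerate}
\item[(a)] $\gamma$ is a model-independent power series in $x=\|\lambda_{\rm mel}\|_1^2$, where $\lambda_{\rm mel}$ is the part of $\lambda$ along the melon elements.
\item[(b)] Each melon coupling obeys $\beta_k=4\gamma\Lambda_k$.
\item[(c)] The remaining beta functions are at most quadratic in the bubble couplings.
\item[(d)] If there are no melon couplings, then $\gamma=0$ and the beta functions are one-loop exact.
\end{enumerate}
\end{corollary}

\begin{proof}
Expand every vertex in the basis. The diagrams in $\gamma$ are tadpole-free, so only iterated sunsets survive. Each sunset contributes a factor $x$, which gives (a).

For any $T\in\mathcal A$ of bounded norm, balancedness gives $\|T_{\rm mel}\|_2=O(\epsilon)$ and $\|T_{\rm mel}\|_1\leq\|T\|_1+O(\epsilon)$. The melon components of $T$ are therefore $O(\|T\|_1+\epsilon)$. A 1PI four-leg diagram with several vertices has a skeleton with several vertices, so theorem \ref{th_dom}(a) gives (b).

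A bubble vertex in the interior of a chain is a cut vertex. The chains that enter the beta functions thus have bubble vertices only at their two ends. This gives (c). Without melon vertices the only such chain with a loop is the one-loop diagram, which gives (d).
\end{proof}

This structure is known in special cases. The quadratic dependence in (c) was found for the long-range $O(N)^3$ model in \cite{BGH1}, and (d) is known for vector models and for the vectorial couplings of $O(N)^r$ models \cite{Moshe,JO}. The corollary shows that it depends only on the two norms.

\subsubsection{Example: bifundamental model}

For $M\leq N$, (\ref{eq_bif}) shows that both rescaled elements have bubble type with $\epsilon=O(\sqrt{M/N})$. The limit $M/N\to0$ is therefore one-loop exact, however slowly the ratio decreases. For $M\sim N$ the two norms of $e^2$ are comparable and it has neither type for small $\epsilon$. This is the planar limit.

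\section{Tensor and matrix-vector models}\label{sec_models}

We now apply the method to three classes of models. In each of them the fields are irreducible in the sense of section \ref{sec_basics}.

\subsection{$O(N_1)_F\times\dots\times O(N_r)_F$}\label{sec_multi}

The fields are $\phi_{a_1\dots a_r}$, with $N_i\geq2$ and $\cN=N_1\cdots N_r$. For a set $S$ of index positions, write $N_S=\prod_{i\in S}N_i$ and let $\bar S$ be the complement. The invariant four-index tensors are spanned by the $3^r$ products of deltas $\delta^\sigma$, where $\sigma$ chooses one of the three pairings of the four fields for each position. Permuting the fields permutes the three pairings. A symmetric basis element $e^\pi$ is the sum of the $\delta^\sigma$ in one orbit. It is labelled by a partition $\pi=\{S_1,S_2,S_3\}$ of the positions into three possibly empty blocks.

\subsubsection{Scalings and limits}

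By (\ref{eq_rule}), $\delta^\sigma$ has norms $N_{S_1}$, $N_{S_2}$ and $N_{S_3}$ in the three channels, and $\|\delta^\sigma\|_1=\sqrt\cN$. The normalised basis is balanced by appendix \ref{AppA}. Theorem \ref{th_main} then shows that
\begin{equation}\label{eq_multi}
\lambda_\pi=\frac{\Lambda_\pi}{w_\pi},\qquad
w_\pi=\max\Big(N_{S_1},\,N_{S_2},\,N_{S_3},\,\sqrt{N_1\cdots N_r}\Big)
\end{equation}
is the optimal scaling and is finite at all loop orders, uniformly in all the $N_i$. For equal sizes the exponent of $N$ is $\max(|S_1|,|S_2|,|S_3|,r/2)$, and in that case the optimal scalings are due to \cite{CT,JO}.

To classify the limits, put $y_i=\log N_i$. The walls $N_S=N_{\bar S}$ cut the orthant $y_i\geq0$ into closed convex cones, which we call \emph{chambers}. The \emph{wall variables} of a chamber are the $1/N_i$, together with those ratios $N_S/N_{\bar S}$ that are at most one in the chamber.

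A diagram whose vertices are products of deltas equals $\prod_iN_i^{F_i}$ times a single product of deltas, where $F_i$ is the number of index loops in position $i$. Each coefficient in the rescaled $\beta^{(L)}_\pi$ is therefore a finite sum of constants times expressions
\begin{equation}
\mu=\frac{w_\pi\prod_iN_i^{F_i}}{\prod_vw_{\pi_v}}.
\end{equation}
Lemma \ref{lem_flow} says precisely that $\mu\leq1$. At most one block of a partition can have $N_S>\sqrt\cN$, and the chamber decides whether it does. Thus $-\log\mu$ is a linear form in $y$ on each chamber. It is non-negative on the whole chamber, since the rays through points with integer $N_i$ are dense. By Farkas' lemma it is a non-negative combination of the forms that define the chamber. In other words, $\mu$ is a product of non-negative powers of the wall variables.

It follows that the beta functions converge at every order whenever the wall variables converge, and that the result depends only on their limiting values. Adapting the terminology of \cite{Flodgren}, there are two kinds of limits.
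\begin{itemize}
\item \textbf{Reduced limit:} all wall variables tend to zero. Each chamber has exactly one such limit, independent of the relative growth rates of the $N_i$.
\item \textbf{Critical limit:} some wall variables have non-zero limits and may remain as parameters. Sending them to zero afterwards gives the reduced limit of the chamber.
\end{itemize}

\subsubsection{Analysis of limits}

Let $\epsilon^2$ be the largest wall variable of the form $N_S/N_{\bar S}$. If a block of $\pi$ has $N_S>N_{\bar S}$, then $e^\pi/w_\pi$ has bubble type, since $\sqrt\cN/N_S\leq\epsilon$. Otherwise it has melon type, since $N_{S_j}/\sqrt\cN\leq\epsilon$ for each block. Corollary \ref{cor_beta} therefore describes every limit with $\epsilon\to0$.

If instead some ratio $N_S/N_{\bar S}$ has a finite non-zero limit, the double-trace element and the element with blocks $S,\bar S$ span the $O(N_S)\times O(N_{\bar S})$ model with 't Hooft scaling. Such a limit contains the full planar limit of a rectangular matrix model.

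For the trifundamental model \cite{BGH2} the double-trace, pillow and tetrahedron weights are
\begin{equation}
w_d=\cN,\qquad w_{p,i}=\max(N_i,\cN/N_i),\qquad w_t=\max\big(N_1,N_2,N_3,\sqrt\cN\big).
\end{equation}
There are four chambers. In the central one each $N_i$ is at most the product of the other two, and the tetrahedron has melon type. In the other three all couplings have bubble type.

Setting $N_1=M\propto N^c$ and $N_2=N_3=N$ gives the scalings and the four limits of \cite{Flodgren}, now at all orders. The whole range $0<c<2$ lies in the central chamber, so its beta functions are exactly those of the melonic $O(N)^3$ model. For $c>2$ they are one-loop exact. The limits $c=0$ and $c=2$ lie on walls and contain a planar limit.

\subsection{$SU(N)_A\times O(M)_F$}\label{sec_adj}

The fields are $M$ traceless Hermitian matrices $\Phi_a$, so $\cN=M(N^2-1)$. We take $N\geq4$ and $M\geq2$, for which the four invariants in table \ref{tab_adj} are independent and span $\mathcal A$. Each invariant comes from a product of deltas, restricted to traceless matrices and then symmetrised. The table lists the norms of these products before the restriction, as given by (\ref{eq_rule}).

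\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & Invariant & $\|\cdot\|_2$ & $\|\cdot\|_1$ & $w_k$\\ \hline\hline
1 & $\Tr\Phi_a\Phi_a\Phi_b\Phi_b$ & $MN$ & $N\sqrt M$ & $MN$\\ \hline
2 & $\Tr\Phi_a\Phi_b\Phi_a\Phi_b$ & $\max(M,N)$ & $N\sqrt M$ & $\max(M,N\sqrt M)$\\ \hline
3 & $\Tr\Phi_a\Phi_a\Tr\Phi_b\Phi_b$ & $MN^2$ & $N\sqrt M$ & $MN^2$\\ \hline
4 & $\Tr\Phi_a\Phi_b\Tr\Phi_a\Phi_b$ & $\max(M,N^2)$ & $N\sqrt M$ & $\max(M,N^2)$\\ \hline
\end{tabular}
\caption{Norms and optimal weights for the $SU(N)_A\times O(M)_F$ model.}
\label{tab_adj}
\end{table}

\subsubsection{Scalings and limits}

The scaling $\lambda_k=\Lambda_k/w_k$ is balanced by appendix \ref{AppA}. It is therefore optimal and finite at all orders. Its branches $M\leq N^2$ and $M\geq N^2$ are the scalings obtained at one loop in \cite{FS2,Flodgren}.

By the completeness relation of $SU(N)$, each coefficient in the rescaled $\beta_k^{(L)}$ is, on either branch, a finite sum of monomials $N^aM^b$ with $a$ and $2b$ integers. Take $M=\lfloor N^c\rfloor$ with $c$ irrational. Distinct monomials then grow at distinct rates, so boundedness forces $a+cb\leq0$ for each monomial that occurs. On the first branch this holds for $0<c<2$, so $a\leq0$ and $a+2b\leq0$. On the second it holds for $c>2$, so $b\leq0$ and $a+2b\leq0$. Now
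\begin{equation}
N^aM^b=\Big(\frac{\sqrt M}{N}\Big)^{-a}\Big(\frac1{\sqrt M}\Big)^{-a-2b}
=\Big(\frac{N}{\sqrt M}\Big)^{-2b}\Big(\frac1N\Big)^{-a-2b}.
\end{equation}
At every order, the rescaled beta functions are thus polynomials in $\sqrt M/N$ and $1/\sqrt M$ for $M\leq N^2$, and polynomials in $N/\sqrt M$ and $1/N$ for $M\geq N^2$. Hence all five limits of \cite{Flodgren} exist at every order. With $M\propto N^c$, they are as follows.
\begin{itemize}
\item \textbf{Critical limit $c=0$:} the planar limit of $M$ matrices.
\item \textbf{Reduced limit $0<c<2$:} by table \ref{tab_adj}, $E^2$ has melon type and the other elements have bubble type, with $\epsilon=\max(1/\sqrt M,\sqrt M/N)$. The limit is melonic, with $\beta_2=4\gamma\Lambda_2$, and is the same for all $1\ll M\ll N^2$.
\item \textbf{Critical limit $c=2$:} the elements $E^3$ and $E^4$ span the $O(N^2-1)\times O(M)$ model with 't Hooft scaling, so this limit contains a full planar limit.
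\item \textbf{Reduced limit $2<c<\infty$:} all four elements have bubble type, with $\epsilon=N/\sqrt M$. The beta functions are one-loop exact.
\item \textbf{Critical limit $c\to\infty$:} the same holds at fixed $N$.
\end{itemize}

\subsubsection{Analysis of limits}

These results settle three suggestions made in \cite{Flodgren}. The limit $0<c<2$ is melonic, as proposed there and as known when $N$ is sent to infinity first \cite{Ferrari}. The limit $2<c<\infty$ is dominated by bubble diagrams and is not an enhanced melonic limit. The limit of large $M$ at fixed $N$ is also dominated by bubble diagrams, even though its algebra depends on $N$.

We can also settle the conjecture of \cite{CFTV} for the traceless tetrahedral model. Its interaction is $\Tr\Phi_a\Phi_b\Phi_a\Phi_b/(N\sqrt M)$, and its propagator is the projector onto traceless matrices. As shown there, each connected vacuum ribbon graph has an amplitude of the form
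\begin{equation}
\Gamma=(N^2-1)\,M^{1+\alpha}\,P(N^{-2}),
\end{equation}
where the number $\alpha$ and the polynomial $P$ depend only on the graph. Let $\val P$ be the lowest power that occurs in $P$. The authors of \cite{CFTV} proved $\alpha\leq2\val P$, and conjectured the following.

\begin{corollary}\label{cor_CFTV}
Every connected vacuum graph of the traceless tetrahedral model satisfies $\alpha\leq\val P$.
\end{corollary}

\begin{proof}
Set $M=N^2$. The unsymmetrised vertex is an invariant tensor, and by table \ref{tab_adj} its norm is at most one. Lemma \ref{lem_tad} gives $|\Gamma|\leq M(N^2-1)$. Hence $N^{2\alpha}|P(N^{-2})|\leq1$, and the claim follows as $N\to\infty$.
\end{proof}

The term of order $N^{2-2h}$ in the free energy therefore grows at most like $M^{1+h}$, at each order in the coupling. Graphs that attain this growth are constructed in \cite{CFTV} for every $h$, so the bound is sharp.

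\subsection{Irreducible $O(N)$ tensors}\label{sec_irr}

Let $V$ be any irreducible $O(N)$ representation inside $(\mathbb R^N)^{\otimes r}$. Choose a partition $\pi$ whose three blocks all have fewer than $r/2$ elements. This is possible for $r=3$ and for every $r\geq5$. Let $\lambda$ be the restriction to $V$ of $e^\pi/(6N^{r/2})$. Since restriction does not increase the norms,
\begin{equation}
\|\lambda\|_1\leq1,\qquad\|\lambda\|_2\leq N^{-1/2}.
\end{equation}
By lemma \ref{lem_tad}, every vacuum diagram is at most $\cN$ in absolute value. By theorem \ref{th_dom}, it is at most $\cN/\sqrt N$ unless it is melonic, i.e.\ obtained from a closed line by inserting sunsets. A melonic diagram with $2p$ vertices equals $\cN x^p$, where $x=\lambda_{ABCD}\lambda_{ABCD}/\cN$.

The limit is non-trivial when $x$ stays away from zero. We check this for symmetric traceless tensors. For each set $Q$ of $r$ distinct index values, the normalised symmetrised product $u_Q$ of the corresponding basis vectors is traceless. The $u_Q$ are orthonormal, and their non-zero components equal $(r!)^{-1/2}$. Assign distinct values to the $2r$ deltas in one term of $e^\pi$. This gives four sets with $e^\pi(u_{Q_1},u_{Q_2},u_{Q_3},u_{Q_4})\geq(r!)^{-2}$, because no contribution is negative. At least $\binom N{2r}$ different quadruples arise in this way. Using $\cN\leq N^r$ we find
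\begin{equation}
x\geq\frac{1}{36\,(r!)^4N^{2r}}\binom{N}{2r},
\end{equation}
and the right side has a positive limit. Symmetric traceless tensors thus have a non-trivial melonic limit with a quartic interaction for $r=3$ and all $r\geq5$. The rank three results are those of \cite{BCGK,Carrozza}.

\section{Discussion}

For irreducible fields, we have shown that the optimal scaling of the one-loop algebra always exists, is unique up to bounded changes of basis, and gives finite beta functions at every order. No larger scaling is possible even at one loop. The absence of below-optimal scalings observed for the quartic $O(N)^3$ model in \cite{FT} is a special case. Since lemma \ref{lem_tad} concerns only index contractions, the bounds on diagrams also apply in other dimensions and with massive or long-range propagators.

In the multifundamental and adjoint models, the three familiar kinds of large $N$ behaviour correspond to the three possible relations between two norms. Bubble diagrams dominate when $\|\lambda\|_1\ll\|\lambda\|_2$, and melonic diagrams dominate when $\|\lambda\|_2\ll\|\lambda\|_1$. Planar diagrams appear on the walls where the two are comparable. Tracelessness causes no difficulty, because a projection cannot increase either norm.

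Several questions remain. We have not classified the dominant diagrams on the walls, as was done for one model in \cite{BCTV}. We have not addressed the summation of the perturbative series. For the non-optimal scalings of \cite{Flodgren,FT}, our results show that all diagrams are bounded in norm. They do not show that the beta function of a coupling that has been scaled down further stays finite in its own normalisation.

Finally, lemma \ref{lem_flow} holds for vertices of any valency, while lemma \ref{lem_conv} uses the form of the quartic algebra. Sextic models do have below-optimal scalings at leading order \cite{FT}. It would be interesting to know how many loop orders are needed to control them, and likewise for theories with Yukawa and gauge interactions.

\appendix

\section{Balanced bases}\label{AppA}

Here we verify that the scalings of sections \ref{sec_multi} and \ref{sec_adj} are balanced. We write $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt inner product. The trace norm is the sum of the singular values, and $|\langle f,T\rangle|$ is at most the trace norm of $f$ times the operator norm of $T$.

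\begin{lemma}\label{lem_bal}
Fix a split. Let $f^1,\dots,f^p$ be tensors with operator norms at most $a_\alpha$ and trace norms at most $h/a_\alpha$, for positive numbers $a_\alpha$ and $h$. Suppose that $H_{\alpha\beta}=\langle f^\alpha,f^\beta\rangle/h$ is invertible. Then every $T=\sum_\alpha t_\alpha f^\alpha$ obeys
\begin{equation}
a_\alpha|t_\alpha|\leq\frac{p!}{\det H}\,\|T\|_{I|J}.
\end{equation}
\end{lemma}

\begin{proof}
Put $z_\alpha=a_\alpha\langle f^\alpha,T\rangle/h$ and $R_{\alpha\beta}=a_\alpha H_{\alpha\beta}/a_\beta$. The assumptions give $|z_\alpha|\leq\|T\|_{I|J}$ and $|R_{\alpha\beta}|\leq1$. Moreover $z_\alpha=\sum_\beta R_{\alpha\beta}\,a_\beta t_\beta$ and $\det R=\det H$. The claim follows from Cramer's rule.
\end{proof}

We apply this to products of deltas, with $a_\alpha$ given by (\ref{eq_rule}) and $h$ their common squared Hilbert--Schmidt norm. Their non-zero singular values are all equal, so both norm assumptions hold with equality. The assumptions remain true after restriction to a subspace.

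Each $e^k$ is a fixed multiple of the sum over one orbit of the $f^\alpha$, and $w_k$ is the maximum of $a_\alpha$ over the splits. The triangle inequality bounds $\|e^k\|/w_k$. Lemma \ref{lem_bal} bounds $w_k|\lambda_k|/\|\lambda\|$, provided that $\det H$ stays away from zero. It remains to check this.

\subsection{$O(N_1)_F\times\dots\times O(N_r)_F$}

The $f^\alpha$ are the $3^r$ tensors $\delta^\sigma$, and $h=\cN^2$. The matrix $H$ is a tensor product of $3\times3$ matrices with diagonal entries $1$ and off-diagonal entries $1/N_i$. These have eigenvalues $1+2/N_i$ and $1-1/N_i$. Every eigenvalue of $H$ is therefore at least $2^{-r}$.

\subsection{$SU(N)_A\times O(M)_F$}

For each of the nine permutations $\rho$ of four objects without fixed points, let $f_\rho(X_1,\dots,X_4)$ be the product of the traces $\Tr(X_jX_{\rho(j)}\cdots)$ over the cycles of $\rho$. In the basis of matrix units, $f_\rho$ is a product of four deltas. This basis is unitarily related to an orthonormal Hermitian basis, so (\ref{eq_rule}) applies.

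The $f^\alpha$ are the 27 products of an $O(M)$ pairing with an $f_\rho$, restricted to traceless matrices, and $h=M^2N^4$. They form four orbits, of sizes 12, 6, 3 and 6, which give the four invariants. We have $H=H_M\otimes H'$, where $H_M$ is the $3\times3$ matrix above and $H'$ depends only on $N$.

Before the restriction, $H'$ has diagonal entries $1$ and off-diagonal entries at most $1/N$. Replacing one argument by its trace part turns $f_\rho$ into $1/N$ times another product of four deltas, which has squared Hilbert--Schmidt norm $N^2$. The restriction thus removes an orthogonal component of squared norm at most $4N^2$, and changes each entry of $H'$ by at most $4/N^2$. Hence $\det H'\to1$ as $N\to\infty$.

For fixed $N\geq4$, let $X_j$ be the matrix unit with its non-zero entry at $(j,\rho'(j))$. These matrices are traceless, and $f_\rho(X_1,\dots,X_4)=\delta_{\rho\rho'}$. The restricted $f_\rho$ are therefore linearly independent and $\det H'>0$. Together with the limit, this shows that $\det H$ is bounded below by a positive constant for all $N\geq4$ and $M\geq2$.

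\section{A reducible counterexample}\label{AppB}

Take one real field $\chi$ and $N$ complex fields $z_i=x_i+\mathrm iy_i$. Let $G$ be generated by the permutations of the $z_i$ and by the maps $z_i\to e^{2\pi\mathrm i/3}z_i$ and $z_i\to\bar z_i$ for each $i$ separately. The general invariant quartic potential is
\begin{equation}
U=\lambda_1\chi^4+\lambda_2\chi^2\sum_i|z_i|^2+\lambda_3\chi\sum_i\mathrm{Re}\,z_i^3+\lambda_4\sum_i|z_i|^4+\lambda_5\Big(\sum_i|z_i|^2\Big)^2 .
\end{equation}
In terms of the potential, (\ref{eq_prod}) reads $(4\pi)^2\beta_U=\frac12\,\partial_A\partial_BU\,\partial_A\partial_BU$. With $\chi,x_i,y_i$ as the real fields, this gives
\begin{equation}
\begin{split}
(4\pi)^2\beta_1&=72\lambda_1^2+4N\lambda_2^2,\\
(4\pi)^2\beta_2&=24\lambda_1\lambda_2+16\lambda_2^2+36\lambda_3^2+32\lambda_2\lambda_4+16(N+1)\lambda_2\lambda_5,\\
(4\pi)^2\beta_3&=24\lambda_2\lambda_3+48\lambda_3(\lambda_4+\lambda_5),\\
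(4\pi)^2\beta_4&=9\lambda_3^2+80\lambda_4^2+96\lambda_4\lambda_5,\\
(4\pi)^2\beta_5&=2\lambda_2^2+64\lambda_4\lambda_5+16(N+4)\lambda_5^2 .
\end{split}
\end{equation}
For $\lambda_k=\Lambda_k/N^{n_k}$, finiteness requires $n_1\geq0$, $2n_2\geq n_1+1$, $2n_3\geq n_2$, $n_4\geq0$ and $n_5\geq1$. The smallest solution is
\begin{equation}
(n_1,\dots,n_5)=\big(0,\tfrac12,\tfrac14,0,1\big).
\end{equation}
It makes every one-loop term finite, so it is the LP optimum.

However, $g_{\chi\chi}$ contains the term $144N\lambda_3^2=144\sqrt N\Lambda_3^2$. The two-loop anomalous dimension of $\chi$ therefore diverges, and so does the coefficient of $\Lambda_1\Lambda_3^2$ in $\beta_1^{(2)}$. The other two-loop diagram, $\lambda_{\chi\chi EF}\lambda_{\chi EGH}\lambda_{\chi FGH}$, cannot cancel this term. Its first vertex cannot be $\lambda_3$, and if it is $\lambda_1$ then $E=F=\chi$ and neither of the others can be $\lambda_3$. For reducible fields, the one-loop algebra alone can thus select a scaling that has no large $N$ limit.

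\end{document}
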